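\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\Br}{{\rm Br}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Alb}{{\rm Alb}}
\newcommand{\alb}{{\rm alb}}
\newcommand{\Spec}{{\rm Spec\,}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Res}{{\rm Res}}
\newcommand{\ov}{\overline}

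\begin{document}

\title[Albanese kernel and Brauer group in positive characteristic]{The Albanese kernel and the Brauer group of varieties over local fields of positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Local fields, 0-cycles, Brauer group, flat cohomology}
\subjclass[2020]{Primary 14C25, 14F22; Secondary 14G17, 14G20}
\maketitle

\begin{quote}\emph{Abstract.}
Let $X$ be a smooth projective variety over a local field of characteristic $p$. We determine exactly when the group of $p$-primary characters of $A_0(X)$ given by Brauer classes is divisible-by-finite. No assumption is made on the reduction of $X$. This settles a question of Krishna and Majumder, who expected a positive answer for every $X$ with semistable reduction. It follows that the analogue of Colliot-Th\'el\`ene's conjecture on the Albanese kernel fails over every such field. We also show that the Albanese cokernel of $X$ is always finite.
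\end{quote}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:Intro}

\subsection{Background}
Let $X$ be a smooth projective geometrically connected variety over a non-archimedean local field $k$ of residue characteristic $p$. Let $A_0(X)\subset \CH_0(X)$ be the group of classes of degree zero, and let $T(X)$ be the kernel of $\alb_X\colon A_0(X)\to \Alb_X(k)$. When $k$ has characteristic zero, a conjecture of Colliot-Th\'el\`ene \cite{CT}, in the form given by Raskind--Spiess \cite{RS}, predicts that $T(X)$ is \emph{divisible-by-finite}, i.e., the direct sum of a divisible group and a finite group. Saito--Sato \cite{SS1} proved its prime-to-$p$ part for varieties with a regular model whose reduced special fiber has simple normal crossings. For the $p$-part on certain products of curves, see \cite{RS} and \cite{GL}. The cokernel of $\alb_X$ is finite in characteristic zero by Saito--Sujatha \cite{SSu}.

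The main tool for detecting 0-cycles on $X$ is the Brauer--Manin pairing
\[
\CH_0(X)\times \Br(X)\to \Q/\Z,\qquad \langle x,\alpha\rangle={\rm inv}_{k(x)}(\alpha(x)).
\]
We let $B(X)$ denote the image of $\Br(X)$ in $\Hom(A_0(X),\Q/\Z)$.

Suppose now that $k$ has characteristic $p$, and that $X$ has a regular projective model $\sX$ whose reduced special fiber has simple normal crossings. Extending a theorem of Saito--Sato \cite{SS2}, Krishna--Majumder \cite[Theorem 1.1]{KM} recently proved that the right kernel of the pairing is $\Br(\sX)$. Hence
\[
B(X)=\Br(X)/(\Br(\sX)+\Br_0(X)),
\]
where $\Br_0(X)$ is the image of $\Br(k)$. They showed that $B(X)/n$ is finite if $p\nmid n$, and they expected the same for every $n$ \cite[Theorem 1.2, Remarks 1.3]{KM}. In this article, we show that this expectation is false, and we characterize the varieties for which it is true.

\subsection{Brauer classes in positive characteristic}
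From now on, $k$ has characteristic $p$ and we do not assume that $X$ has a regular model. Let $\pi\colon X\to\Spec(k)$ be the structure map. Let $\bP$ be the Picard scheme of $X$ and let $\bP^\tau$ be its subgroup of numerically trivial classes. The scheme $A=(\bP^0)_{\rm red}$ is an abelian variety, dual to $\Alb_X$. We set
\[
G_X=\bP^\tau/A,\qquad \bH_n=R^2\pi_*\mu_n,
\]
where the direct image is taken for the fppf topology. The group scheme $G_X$ is finite. By Bragg--Olsson \cite{BO}, the sheaf $\bH_n$ is an affine group scheme of finite type over $k$. Our main result is the following.

\begin{thm}\label{thm:Main-1}
Let $X$ be a smooth projective geometrically connected variety over a local field $k$ of characteristic $p$. Then the following are equivalent.
\begin{enumerate}
\item $B(X)/n$ is finite for every $n\ge 1$.
\item $B(X)\{p\}$ is divisible-by-finite.
\item The image of $T(X)$ in $\Hom(\Br(X)[n],\Q/\Z)$ is finite for every $n\ge 1$.
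\item $G_X$ is of multiplicative type, and none of the groups $\bH_{p^m}$, $m\ge 1$, has a $k$-subgroup isomorphic to $\G_a$.
\end{enumerate}
\end{thm}

Allowing finite extensions of $k$, we get a criterion which depends only on the base change $\ov X$ of $X$ to an algebraic closure.

\begin{cor}\label{cor:Main-geom}
The conditions of Theorem~\ref{thm:Main-1} hold for $X_{L}$ for every finite extension $L/k$ if and only if $G_X$ is of multiplicative type and $\Br(\ov X)[p]$ is finite. For an abelian or a $K3$ surface, this means that $X$ is not supersingular. For an Enriques surface, it means that $\bP^\tau\cong\mu_2$.
\end{cor}

\subsection{The Albanese kernel}
The conjecture of Colliot-Th\'el\`ene was formulated for $p$-adic fields. Over those fields, one also knows by Colliot-Th\'el\`ene--Sansuc--Soul\'e \cite{CTSS} that $\CH_0(X)[n]$ is finite for every surface $X$ and every $n$. Both statements are false in characteristic $p$, even under good reduction.

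\begin{thm}\label{thm:Main-2}
Let $k$ be any local field of characteristic $p$.
\begin{enumerate}
\item If $X$ does not satisfy condition $(4)$ of Theorem~\ref{thm:Main-1}, then $T(X)/p$ is infinite. In particular, $T(X)$ is not divisible-by-finite.
\item There is an elliptic curve $E$ over $k$ with good reduction such that $T(E\times E)/p$ and $B(E\times E)/p$ are infinite.
\item There is a smooth surface $X\subset{\mathbb P}^3_k$ with good reduction such that $\CH_0(X)[p]$ is infinite.
\end{enumerate}
\end{thm}

We do not prove the converse of part (1). When condition (4) holds, our finiteness result concerns only the quotient of $T(X)$ which is seen by the Brauer group.

\subsection{Application to the Albanese cokernel}
In characteristic $p$, the finiteness of the Albanese cokernel was obtained in \cite[Theorem 1.6, Remark 1.7]{KM} when $X$ has a smooth model whose Picard scheme is smooth. One of the steps in our proof removes both assumptions.

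\begin{thm}\label{thm:Main-3}
For every $X$ as in Theorem~\ref{thm:Main-1}, the image of $\alb_X$ is open in $\Alb_X(k)$. In particular, $\alb_X$ has finite cokernel.
\end{thm}

\subsection{Outline of proofs}
Section~\ref{sec:Rec} collects the known results that we use. In Section~\ref{sec:Alb}, we embed $\bP^\tau$ in the Jacobian of a curve on $X$. This gives Theorem~\ref{thm:Main-3} and identifies the Brauer classes which vanish on $T(X)$.

Our finiteness statements come from compactness. In Section~\ref{sec:Algebraic}, we show that a family of Brauer classes defines a locally constant family of characters of $\CH_0(X)$. Combined with duality, this shows that the algebraic Brauer classes define finitely many characters of $T(X)$ exactly when a certain isogeny, whose kernel is dual to $G_X$, is \'etale.

The transcendental classes are treated in Section~\ref{sec:Trans}. If $\bH_{p^m}$ contains no $\G_a$, then $\bH_{p^m}(k)$ is compact by a theorem of Oesterl\'e, and local constancy applies again. Otherwise we get a one-parameter family of classes, and we use the Cartier operator to represent it by 1-forms whose leading term is not closed. A residue calculation then shows that the members with large parameter are nonzero at some closed point, and remain so after any finite base change and any modification by algebraic classes. This calculation is modelled on the relation between Kato's refined Swan conductor and evaluation maps, found by Bright--Newton \cite{BN} and used in \cite{KM}. We assemble the proofs in Section~\ref{sec:Proofs}.

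\subsection{Notations}
We fix an algebraic closure $\ov k$ of $k$, with its absolute value $|\cdot|$. Cohomology is taken for the fppf topology, and $\Br(Y)=H^2(Y,\G_m)$. We write $\Br_1(X)$ for the kernel of $\Br(X)\to\Br(\ov X)$, where $\ov X=X_{\ov k}$, and $\Br(X)^\perp$ for the group of classes which vanish at all closed points. Every character of $\deg(\CH_0(X))\subset\Z$ comes from $\Br(k)$, so that
\[
B(X)=\Br(X)/(\Br(X)^\perp+\Br_0(X)).
\]
We let $B_T(X)$ be the image of $\Br(X)$ in $\Hom(T(X),\Q/\Z)$. For an abelian group $M$, we write $M[n]$ and $M/n$ for the kernel and the cokernel of multiplication by $n$, and $M\{p\}$ for the $p$-primary torsion subgroup. The dual of an abelian variety $J$ is $J^\vee$. An \emph{\'etale neighborhood} of a $k$-point $y$ of a smooth variety $Y$ is an \'etale map $(S,s_0)\to(Y,y)$ with $S$ affine and $s_0\in S(k)$.

\section{Recollection of flat cohomology over local fields}\label{sec:Rec}

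\subsection{Duality and rigidity}
We use the following theorem of Tate, Shatz and Milne (see \cite[III.6, III.7]{Milne}).

\begin{thm}\label{thm:duality}
\begin{enumerate}
\item The group $H^2(k,N)$ is finite for every finite commutative $k$-group scheme $N$, and $H^3(k,\G_m)=H^3(k,\mu_n)=0$.
\item For an abelian variety $J$ over $k$, we have $H^2(k,J)=0$. The Yoneda pairing with $J^\vee(k)=\Ext^1(J,\G_m)$ identifies $H^1(k,J)$ with the Pontryagin dual of the profinite group $J^\vee(k)$.
\end{enumerate}
\end{thm}

The group $J^\vee(k)$ has an open pro-$p$ subgroup, and $J^\vee(k)[p]$ is finite. It therefore has a torsion-free open subgroup, so its torsion subgroup is finite. By duality, $H^1(k,J)$ is divisible-by-finite.

\begin{lem}\label{lem:rigid}
Let $Y$ be a smooth $k$-variety and let $y\in Y(k)$. Let $N$ be $\G_m$ or a finite commutative $k$-group scheme. If $i\ge2$, a class in $H^i(Y,N)$ which vanishes at $y$ vanishes on an \'etale neighborhood of $y$.
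\end{lem}
\begin{proof}
Let $R=\sO^h_{Y,y}$. For a smooth commutative $k$-group $H$, we have $H^j(R,H)\cong H^j(k,H)$ for $j\ge1$ by \cite[Th\'eor\`eme 11.7]{Gr}. A finite $N$ is the kernel of a surjection between smooth commutative groups. The five lemma thus gives $H^i(R,N)\cong H^i(k,N)$ for $i\ge 2$. We conclude by a limit argument.
\end{proof}

\subsection{Structure of the Brauer group}
We shall say that a $p$-primary torsion group $M$ is \emph{almost divisible} if $p^eM$ is divisible for some $e$. This means that $M$ is the direct sum of a divisible group and a group of finite exponent. We say that $M$ is \emph{almost cofinite} if the divisible summand is moreover $(\Q_p/\Z_p)^r$ with $r<\infty$. Equivalently, $p^eM$ is cofinitely generated for some $e$.

\begin{lem}\label{lem:group}
Let $0\to M'\to M\to M''\to0$ be an exact sequence of $p$-primary torsion groups.
\begin{enumerate}
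\item If $M'$ and $M''$ are almost divisible, then so is $M$.
\item If $M$ is almost cofinite, then so are $M'$ and $M''$. If $M''$ is almost cofinite and $M'$ has finite exponent, then $M$ is almost cofinite.
\item If $p^cM'$ is divisible, then $M''[p^e]$ lies in the image of $M[p^{e+c}]$.
\item If $M$ is almost divisible, then $M/p$ is finite if and only if $M$ is divisible-by-finite. If $M$ is almost cofinite, this holds if and only if all $M[p^m]$ are finite.
\end{enumerate}
\end{lem}
\begin{proof}
In (1), we can split off the divisible part of $M'$ and assume that $p^cM'=0$. Then $p^{c+e}M$ is a quotient of $p^eM''$ for every $e$. This proves (1) and the second claim of (2). The first claim of (2) holds because $p^eM'$ and $p^eM''$ are subquotients of $p^eM$. For (3), let $x\in M$ satisfy $p^ex\in M'$. Then $p^{e+c}x=p^{e+c}y$ for some $y\in p^cM'$, and we replace $x$ by $x-y$. Each of the conditions in (4) says that the summand of finite exponent is finite.
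\end{proof}

The next result is due to Illusie--Raynaud \cite[IV.3]{IR}.

\begin{thm}\label{thm:IR}
The group $\Br(\ov X)\{p\}$ is almost cofinite.
\end{thm}

Let $\sB=R^2\pi_*\G_m$. The Kummer sequence gives $R^1\pi_*\mu_n=\bP[n]$ and an exact sequence
\begin{equation}\label{eqn:Kummer}
0\to \bP/n\to\bH_n\to\sB[n]\to0.
\end{equation}
Here $\bP[n]$ and $\bP/n$ are finite group schemes. Hence $\sB[n]$ is representable, and $\sB[n](k)$ injects into $\sB[n](\ov k)=\Br(\ov X)[n]$. Since $\Br(X)$ is torsion, it follows that $\Br_1(X)$ is the kernel of $\Br(X)\to\sB(k)$. As $H^3(k,\G_m)=0$, the Leray spectral sequence yields
\begin{equation}\label{eqn:Br1}
\Br_1(X)/\Br_0(X)\cong H^1(k,\bP).
\end{equation}
The group $H^1(k,\bP/\bP^\tau)$ is finite because $\bP/\bP^\tau$ is a Galois lattice. The map $H^1(k,A)\to H^1(k,\bP)$ therefore has a cokernel of finite exponent. By Lemma~\ref{lem:group}(1), the group $\Br_1(X)\{p\}$ is almost divisible.

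Finally, if $p\nmid n$, then $\Br(X)[n]$ is finite because $H^2(X,\mu_n)$ is finite.

\section{The Albanese map and the Brauer--Manin pairing}\label{sec:Alb}
By \eqref{eqn:Br1}, each element of $H^1(k,\bP)$ defines a character of $A_0(X)$. The goal of this section is to prove Theorem~\ref{thm:Main-3} and the following.

\begin{prop}\label{prop:exact}
The sequence $H^1(k,A)\to B(X)\to B_T(X)\to0$ is exact. In particular, a Brauer class which vanishes on $T(X)$ lies in $\Br_1(X)+\Br(X)^\perp$.
\end{prop}

We begin with a compatibility which goes back to Manin \cite{Manin} (also see \cite[\S 7]{KM}).

\begin{lem}\label{lem:compat}
Let $z\in A_0(X)$ and $\beta\in H^1(k,A)$. Up to a universal sign, $\langle z,\beta\rangle$ is the pairing of $\alb_X(z)$ with $\beta$ given by Theorem~\ref{thm:duality}.
\end{lem}
\begin{proof}
Represent $z$ by a cycle. Restricting to its closed points and taking norms, we get a morphism $R\pi_*\G_m\to\G_m$ in the derived category. On $H^2(k,-)$, it induces $\langle z,-\rangle$, because the norm $\Br(k(x))\to\Br(k)$ preserves invariants. This morphism vanishes on $\pi_*\G_m$ since $\deg(z)=0$. Its restriction to $\tau_{\le1}R\pi_*\G_m$ thus comes from a unique class $e(z)\in\Ext^1(\bP,\G_m)$, and $\langle z,-\rangle$ is the Yoneda product with $e(z)$ on $H^1(k,\bP)$.

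It remains to see that $e(z)|_A=\pm\alb_X(z)$ in $A^\vee(k)$. We can check this over $\ov k$ and for $z=x-y$. The $\G_m$-torsor underlying $\pm e(z)$ is then ${\mathcal P}_x\otimes{\mathcal P}_y^{-1}$, where ${\mathcal P}$ is a Poincar\'e bundle on $\ov X\times\bP_{\ov k}$. Its restriction to $A$ is $\alb_X(x-y)$ by definition.
\end{proof}

\begin{lem}\label{lem:curve}
There is a smooth projective geometrically connected curve $C\subset X$ such that $\bP^\tau\to\Pic^0_C$ is a closed immersion.
\end{lem}
\begin{proof}
Assume that $\dim(X)\ge2$. Numerically trivial line bundles $L$ on $\ov X$ form a bounded family. By Serre duality and Serre vanishing, there is $m>0$ such that $H^1(\ov X,L(-m))=0$ for all of them. Since $k$ is infinite, there is a smooth hypersurface section $Y\subset X$ of degree $m$, and it is geometrically connected. If $L|_{\ov Y}$ is trivial, then $L$ has a nonzero section and is thus trivial. Moreover, $H^1(X,\sO_X)\to H^1(Y,\sO_Y)$ is injective. The kernel of $\bP^\tau\to\Pic^\tau_Y$ has therefore one geometric point and zero Lie algebra, so it is trivial. We conclude by induction on the dimension.
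\end{proof}

We fix such a curve and put $J=\Pic^0_C$ and $P=(J/A)^\vee$. We have an exact sequence of abelian varieties
\[
0\to P\to J^\vee\xrightarrow{q}\Alb_X\to0,
\]
in which $q$ is compatible with the push-forward $A_0(C)\to A_0(X)$. The map $q$ is smooth, and hence is open on $k$-points.

\begin{proof}[Proof of Theorem~\ref{thm:Main-3}]
Let $D$ be an effective divisor on $C$ of large degree $n$. The map ${\rm Sym}^n(C)\to J^\vee$ which sends $D'$ to $\alb_C(D'-D)$ is smooth, and its source has the $k$-point $D$. Hence $\alb_C(A_0(C))$ is an open subgroup of $J^\vee(k)$. Its image under $q$ is open in the compact group $\Alb_X(k)$ and lies in the image of $\alb_X$. This proves the theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
The sequence is a complex by Lemma~\ref{lem:compat}. Suppose that $\alpha\in\Br(X)$ vanishes on $T(X)$, so that it defines a character $\chi$ of $\alb_X(A_0(X))$. We have $\Br(C)=\Br_1(C)$ by Tsen's theorem, and $H^1(k,J)$ surjects onto $H^1(k,\Pic_C)$. By Lemma~\ref{lem:compat} applied to $C$, the character $\chi\circ q$ vanishes on an open subgroup of $\alb_C(A_0(C))$. It follows that $\chi$ vanishes on an open subgroup of $\Alb_X(k)$. It therefore extends to a continuous character of $\Alb_X(k)$, which comes from $H^1(k,A)$ by Theorem~\ref{thm:duality}. We conclude by Lemma~\ref{lem:compat}.
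\end{proof}

\section{Finiteness for algebraic Brauer classes}\label{sec:Algebraic}
Let $B_{T,1}(X)$ be the image of $\Br_1(X)$ in $B_T(X)$. It is a quotient of the cokernel of $H^1(k,A)\to H^1(k,\bP)$, so it has finite exponent. In this section, we determine when it is finite.

\begin{thm}\label{thm:algebraic}
The group $B_{T,1}(X)$ is finite if and only if $G_X$ is of multiplicative type.
\end{thm}

We need the following local constancy. Its point is that a single neighborhood works for the closed points of all degrees.

\begin{lem}\label{lem:constant}
Let $S$ be a smooth affine $k$-variety, $s_0\in S(k)$ and $\alpha\in\Br(X\times S)$. Then $\alpha_s-\alpha_{s_0}\in\Br(X)^\perp$ for all $s\in S(k)$ close enough to $s_0$.
\end{lem}
\begin{proof}
Subtracting the pull-back of $\alpha_{s_0}$, we can assume that $\alpha_{s_0}=0$. Since $X$ is projective, any finite affine open cover $\{V_i\}$ of $X$ admits subsets $W_i\subset V_i(\ov k)$ which cover $X(\ov k)$, such that every regular function on $V_i$ is bounded on $W_i$ (see \cite[\S 2.2]{BG}).

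By Gabber's theorem, $\alpha$ is the class of an Azumaya algebra ${\mathcal A}$, say of degree $r$. The restriction of ${\mathcal A}$ to $X\times\{s_0\}$ is the endomorphism algebra of a vector bundle. We choose the $V_i$ so that this bundle is trivial on each of them. Let $e_i$ be a section of ${\mathcal A}$ on $V_i\times S$ whose restriction to $V_i\times\{s_0\}$ is an idempotent of rank one, and let $\Phi_i(Z)$ be its reduced characteristic polynomial. Each coefficient of $\Phi_i(Z)-Z^{r-1}(Z-1)$ is a finite sum of products $f(x)g(s)$ with $f\in\sO(V_i)$, $g\in\sO(S)$ and $g(s_0)=0$. For $s$ close to $s_0$, these coefficients have absolute value less than $1$ on $W_i\times\{s\}$ for all $i$.

Fix such an $s$, and let $x\in W_i$. By Hensel's lemma, the value of $\Phi_i$ at $(x,s)$ has a simple root $\lambda\in k(x)$. The element $e_i(x,s)-\lambda$ has reduced rank $r-1$ in the central simple $k(x)$-algebra ${\mathcal A}(x,s)$. The index of this algebra thus divides both $r$ and $r-1$. Hence $\alpha_s(x)=0$, as desired.
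\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebraic}]
Since $H^2(k,A)=0$, the group $H^1(k,G_X)$ is the cokernel of $H^1(k,A)\to H^1(k,\bP^\tau)$. We therefore get a map
\[
\psi\colon H^1(k,G_X)\to B_{T,1}(X),
\]
whose cokernel is finite because $H^1(k,\bP/\bP^\tau)$ is finite. We have to decide when $\psi$ has finite image.

Let $Q=J/\bP^\tau$. The isogeny $J/A\to Q$ has kernel $G_X$, so the dual isogeny $\phi\colon Q^\vee\to P$ has as kernel the Cartier dual of $G_X$. Thus $\phi$ is \'etale if and only if $G_X$ is of multiplicative type. We have an exact sequence
\begin{equation}\label{eqn:isogeny}
Q(k)\xrightarrow{\partial}H^1(k,G_X)\to N\to0,
\end{equation}
where $N=\Ker(H^1(k,J/A)\to H^1(k,Q))$. By Theorem~\ref{thm:duality}, $N$ is the Pontryagin dual of $P(k)/\phi(Q^\vee(k))$.

Suppose first that $\phi$ is \'etale. Then $\phi(Q^\vee(k))$ is open, and $N$ is finite. It remains to show that $\psi\circ\partial$ has finite image. The $\bP^\tau$-torsor $J\to Q$ defines a class in $H^1(Q,\bP)$. In the Leray spectral sequence for $X\times Q\to Q$, the obstruction to lifting this class to $\Br(X\times Q)$ lies in $H^3(Q,\G_m)$. Since $H^3(k,\G_m)=0$, Lemma~\ref{lem:rigid} shows that the obstruction dies on an \'etale neighborhood $\epsilon\colon(S,s_0)\to(Q,0)$. We obtain $\alpha\in\Br(X\times S)$ such that $\alpha_s$ induces the character $\psi\partial(\epsilon(s))$ of $T(X)$ for every $s\in S(k)$. As $\epsilon$ is open on $k$-points, Lemma~\ref{lem:constant} implies that $\psi\circ\partial$ has open kernel. Its image is finite because $Q(k)$ is compact.

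Suppose next that $\phi$ is not \'etale, and let $g=\dim(P)$. The differential of $\phi$ at $0$ is not surjective. In local coordinates, $\phi$ thus maps the ball of radius $\varepsilon$ into a set of measure $O(\varepsilon^{g+1})$. If $\phi(Q^\vee(k))$ had finite index, then $\phi$ would be an isomorphism between open subgroups near $0$, and would multiply Haar measure by a positive constant. This is absurd, so $N$ is infinite.

The subgroup $P'=P(k)\cap\alb_C(A_0(C))$ has finite index in $P(k)$. Hence $N$ has infinite image in $\Hom(P',\Q/\Z)$. Now let $z\in A_0(C)$ satisfy $\alb_C(z)\in P'$. Its push-forward to $X$ lies in $T(X)$. By Lemma~\ref{lem:compat} for $C$, the value of $\psi(\beta)$ on this cycle is, up to sign, the pairing of $\alb_C(z)$ with the image of $\beta$ in $N$. It follows from \eqref{eqn:isogeny} that $\psi$ has infinite image. This completes the proof.
\end{proof}

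\begin{cor}\label{cor:algebraic}
If $G_X$ is not of multiplicative type, then $\Br(X)[p^c]$ has infinite image in $B_T(X)$ for some $c$.
\end{cor}
\begin{proof}
The group $B_{T,1}(X)$ is infinite and has finite exponent. Its prime-to-$p$ part is finite, since $\Br(X)\{\ell\}$ is cofinitely generated for $\ell\ne p$. Choose $c$ such that $p^c\Br_1(X)\{p\}$ is divisible. This subgroup dies in $B_{T,1}(X)$, and it generates $\Br_1(X)\{p\}$ together with $\Br_1(X)[p^c]$. The corollary follows.
\end{proof}

\section{Finiteness for transcendental Brauer classes}\label{sec:Trans}
Throughout this section, $n$ is a power of $p$. We write $\rho\colon H^2(X,\mu_n)\to\bH_n(k)$ for the edge map. We shall prove the following.

\begin{thm}\label{thm:trans}
\begin{enumerate}
\item If $\bH_n$ has no $k$-subgroup isomorphic to $\G_a$, then $\Br(X)[n]$ has finite image in $\Br(X)/(\Br_1(X)+\Br(X)^\perp)$.
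\item If $\bH_n$ has such a subgroup, then $\Br(X)[n]$ has infinite image in $B_T(X)$.
\end{enumerate}
\end{thm}

\subsection{The compact case}
\begin{proof}[Proof of Theorem~\ref{thm:trans}(1)]
Let $U$ be the maximal smooth $k$-subgroup of $\bH_n$, so that $U(k)=\bH_n(k)$ by \cite[Lemma C.4.1]{CGP}. Its identity component is affine, commutative and killed by $n$, hence unipotent. It contains no $\G_a$, which means that it is $k$-wound (see \cite[\S B.3]{CGP}). By Oesterl\'e \cite[VI.1]{Oe}, the points of a wound unipotent group over a local field form a compact group. Thus $U(k)$ is compact.

Consider the inclusion $U\to\bH_n$ as an element of $H^0(U,\bH_n)$. The obstructions to lifting it to $H^2(X\times U,\mu_n)$ lie successively in $H^2(U,\bP[n])$ and in a quotient of $H^3(U,\mu_n)$. The first one vanishes at $0\in U(k)$, and $H^3(k,\mu_n)=0$. Applying Lemma~\ref{lem:rigid} twice, we find an \'etale neighborhood $\epsilon\colon(S,s_0)\to(U,0)$ and $\xi\in H^2(X\times S,\mu_n)$ such that $\rho(\xi_s)=\epsilon(s)$ for $s\in S(k)$.

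Let $\Xi\subset H^2(X,\mu_n)$ be the inverse image of $\Br(X)^\perp$. By Lemma~\ref{lem:constant}, it contains $\xi_s-\xi_{s_0}$ for $s$ close to $s_0$. Hence $\rho(\Xi)$ is open in $U(k)$, and so it has finite index. It follows that $\Xi+\Ker(\rho)$ has finite index in $H^2(X,\mu_n)$. Since $H^2(X,\mu_n)$ surjects onto $\Br(X)[n]$ and $\Ker(\rho)$ maps to $\Br_1(X)$, we are done.
\end{proof}

\subsection{One-parameter families of Brauer classes}
For a smooth scheme $V$ over a field with a finite $p$-basis, we have an exact sequence of \'etale sheaves of absolute forms
\[
0\to\G_m/p\xrightarrow{\rm dlog}Z\Omega^1_V\xrightarrow{1-{\mathcal C}}\Omega^1_V\to0,
\]
where ${\mathcal C}$ is the Cartier operator. Its boundary map takes values in $H^1_{\text{\'et}}(V,\G_m/p)=H^2(V,\mu_p)$, and is surjective if $V$ is affine. We let $\delta\colon\Omega^1(V)\to\Br(V)[p]$ be the induced map. It commutes with pull-back, and $\delta(\eta)=\delta({\mathcal C}\eta)$ if $\eta$ is closed. For a local field $K=\F((t))$, Schmid's formula \cite[XIV, \S 5]{Serre} gives
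\begin{equation}\label{eqn:Schmid}
\delta(\theta)=0\iff\Tr_{\F/\F_p}\Res(\theta)=0\qquad(\theta\in\Omega^1_K).
\end{equation}

We fix a class $\xi\in H^2(\ov X\times\A^1,\mu_p)$. For $a\in\ov k$, let $\xi(a)\in\Br(\ov X)$ be the image of its fiber at $a$. We assume that the function $a\mapsto\xi(a)$ is not constant. Let $V\subset\ov X$ be a dense affine open subset.

\begin{lem}\label{lem:normal}
There is a finite sum $\omega_a=\sum_r a^r\eta_r$, with $0\le r\in\Z[1/p]$ and $\eta_r\in\Omega^1(V)$, such that the following hold.
\begin{enumerate}
\item $\xi(a)|_V=\delta(\omega_a)$ for every $a\in\ov k$.
\item The largest exponent $r_0$ is positive, and $d\eta_{r_0}\ne0$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $V\times\A^1$ is affine, the restriction of $\xi$ to it is the boundary of a 1-form. Restricting this form to the fibers gives a sum with integral exponents which satisfies (1).

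Call $\eta\in\Omega^1(V)$ \emph{absolutely closed} if $\eta,{\mathcal C}\eta,{\mathcal C}^2\eta,\dots$ are all closed. We claim that $\delta(c\eta)=0$ for such a form and every $c\in\ov k$. Choose an effective divisor $D$ supported on $\ov X\setminus V$ such that $\eta\in H^0(\ov X,\Omega^1(D))$. The Cartier operator sends closed sections of $\Omega^1(pD)$, and in particular those of $\Omega^1(D)$, to sections of $\Omega^1(D)$. The forms ${\mathcal C}^i\eta$ thus span a finite-dimensional $\ov k$-space of closed forms, on which ${\mathcal C}$ acts $p^{-1}$-linearly. As $\ov k$ is algebraically closed, $1-{\mathcal C}$ is surjective on this space. The claim follows.

Suppose that the largest exponent $r$ in our sum is positive and that $\eta_r$ is closed. If $\eta_r$ is absolutely closed, we delete the term $a^r\eta_r$. If not, we replace it by ${\mathcal C}(a^r\eta_r)=a^{r/p}{\mathcal C}\eta_r$ and collect terms. Both operations preserve (1), and neither increases the number of terms. We repeat them as long as possible.

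If this never stopped, the number of terms would eventually be constant. From then on, no term would be deleted or merged with another. Hence ${\mathcal C}$ would be applied infinitely often to a single form which is not absolutely closed, and this is impossible. So the process stops. At that stage a positive exponent remains, because $\Br(\ov X)$ injects into $\Br(V)$ and $\xi(a)$ is not constant. This gives (2).
\end{proof}

We shall say that an element of $\Br(\ov X)$ is \emph{negligible} if it lies in the image of $\Br(X_L)^\perp$ for some finite extension $L\subset\ov k$ of $k$. Note that we are free to enlarge $L$.

\begin{prop}\label{prop:residue}
The class $\xi(a)$ is not negligible if $|a|$ is large enough.
\end{prop}
\begin{proof}
We use the notation of Lemma~\ref{lem:normal}. Choose $x_0\in V(\ov k)$ and local coordinates $y_1,\dots,y_d\in\sO(V)$ at $x_0$ such that the coefficient $c$ of $dy_1\wedge dy_2$ in $d\eta_{r_0}(x_0)$ is nonzero. Let $L_0$ be a finite extension of $k$ over which $V$, $x_0$, the $y_i$ and the $\eta_r$ are defined. We write $\Spec(R)\subset X_{L_0}$ for the model of $V$. After rescaling $y_1$ and $y_2$, the implicit function theorem gives an $L_0$-algebra map to a Tate algebra
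\[
\iota\colon R\to L_0\langle u,v\rangle,
\]
centered at $x_0$, such that $\iota(y_1)=u$, $\iota(y_2)=v$ and $\iota(y_i)=0$ for $i>2$. Write
\[
\theta=\iota^*\omega_a=\sum_{i,j\ge0}u^iv^j(f_{ij}\,du+g_{ij}\,dv),\qquad \kappa=g_{10}-f_{01}.
\]
Thus $\kappa$ is the coefficient of $du\wedge dv$ in $d\theta$ at the origin. There is a constant $M$ such that, for $|a|$ large, we have
\begin{equation}\label{eqn:bounds}
|f_{ij}|,\ |g_{ij}|\le M|a|^{r_0}\quad\text{and}\quad|\kappa|=|c|\,|a|^{r_0}.
\end{equation}
Let $\varpi$ be a uniformizer of $k$ and put $\sigma=|\kappa|^{-1/2}$. We take $|a|$ so large that \eqref{eqn:bounds} holds and
\begin{equation}\label{eqn:large}
\sigma\le|\varpi|,\qquad M\sigma<|c|\,|\varpi|^2.
\end{equation}

Assume that $\xi(a)$ is the image of $\alpha\in\Br(X_L)^\perp$. We may suppose that $L$ contains $L_0$ and all the $a^r$. Lift $\omega_a$ to an absolute 1-form $\widetilde\omega$ on $\Spec(R\otimes_{L_0}L)$. The classes $\alpha$ and $\delta(\widetilde\omega)$ agree on $V$. After enlarging $L$, they agree on $\Spec(R\otimes_{L_0}L)$.

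Let $K=L^{1/p}$, and write $K=\F((t))$. Any pair $u,v\in\sO_K$ defines, through $\iota$, a $K$-point of $X_L$. The derivation $d\colon K\to\Omega^1_K$ is continuous and vanishes on $L$. Hence the pull-back of $\widetilde\omega$ to this point is the form $\theta(u,v)\in\Omega^1_K$ obtained by substitution. Since $\alpha$ vanishes at every closed point, \eqref{eqn:Schmid} yields
\begin{equation}\label{eqn:vanish}
\Tr_{\F/\F_p}\Res\,\theta(u,v)=0\qquad\text{for all }u,v\in\sO_K.
\end{equation}

We now choose $u$ and $v$. Since $|t|\ge|\varpi|\ge\sigma$, there is a largest integer $e\ge1$ prime to $p$ such that $|t|^e\ge\sigma$. One of $e+1$ and $e+2$ is prime to $p$, so $|t|^{e+2}<\sigma$. Take $\gamma\in\F$ of nonzero trace, and put
\[
v=t^e,\qquad u=\frac{\gamma}{e\kappa t^e}.
\]
Then $|u|\le\sigma\le|v|<\sigma|\varpi|^{-2}$ and $|uv|=|\kappa|^{-1}$. In particular, $u,v\in\sO_K$. We have
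\[
\theta(u,v)-\theta(u,0)-\theta(0,v)=\sum_{j\ge1}f_{ij}u^{i+1}v^j\,\frac{du}{u}+\sum_{i\ge1}g_{ij}u^iv^{j+1}\,\frac{dv}{v}.
\]
Since $df_{01}=0$, the terms of degree two in $(u,v)$ add up to
\[
f_{01}\,v\,du+g_{10}\,u\,dv=d(f_{01}uv)+\kappa\,u\,dv=d(f_{01}uv)+\gamma\,\frac{dt}{t}.
\]
Every other monomial is divisible by $uv$ and has degree at least three. By \eqref{eqn:bounds} and \eqref{eqn:large}, its product with its coefficient has absolute value at most
\[
M|a|^{r_0}\cdot|\kappa|^{-1}\cdot\sigma|\varpi|^{-2}<1.
\]
As $du/u$ and $dv/v$ lie in $\sO_K\,dt/t$, these terms have no residue. The total residue is therefore $\gamma$, which contradicts \eqref{eqn:vanish}. This completes the proof.
\end{proof}

\subsection{The non-compact case}
\begin{proof}[Proof of Theorem~\ref{thm:trans}(2)]
Let $f\colon\G_a\hookrightarrow\bH_n$ be a $k$-subgroup. For $a\in\ov k$, let $b(a)\in\Br(\ov X)$ be the image of $f(a)$. The map $b$ is additive, and it has finite kernel by \eqref{eqn:Kummer}. We claim that $b(a)$ is not negligible when $|a|$ is large.

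The composite $\G_a\to\bH_n\to\sB$ lands in $\sB[p]$. By \eqref{eqn:Kummer}, the fiber product $\G_a\times_{\sB[p]}\bH_p$ is an extension of $\G_a$ by the finite group scheme $\bP/p$. It is thus an affine group of dimension one which is killed by $p$. Over $\ov k$, its reduced identity component is isomorphic to $\G_a$. The two projections give a non-constant additive polynomial $h$ and an element $g\in\bH_p(\A^1_{\ov k})$ such that $g(a)$ maps to $b(h(a))$ for all $a\in\ov k$.

For every finite commutative $\ov k$-group scheme $N$, we have $H^i(\A^1_{\ov k},N)=0$ for $i\ge2$. Indeed, this reduces to the well-known cases of $\mu_\ell$, $\mu_p$, $\alpha_p$ and $\Z/p$. Hence $g$ lifts to a class $\xi\in H^2(\ov X\times\A^1,\mu_p)$. The function $\xi(a)=b(h(a))$ is not constant. Since $h$ is surjective on $\ov k$ and sends bounded sets to bounded sets, the claim follows from Proposition~\ref{prop:residue}.

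By Theorem~\ref{thm:duality}, the group $H^2(k,\bP[n])$ is finite and $H^3(k,\mu_n)=0$. Therefore $\rho$ has finite cokernel. The elements $a\in k$ such that $f(a)$ lies in the image of $\rho$ thus form a subgroup of finite index in $k$, and such a subgroup is unbounded. We can then choose $a_1,a_2,\dots$ in it such that $b(a_i-a_j)$ is not negligible for $i\ne j$. Let $\alpha_i\in\Br(X)[n]$ map to $b(a_i)$. If $\alpha_i-\alpha_j$ vanished on $T(X)$ for some $i\ne j$, it would lie in $\Br_1(X)+\Br(X)^\perp$ by Proposition~\ref{prop:exact}. Then $b(a_i-a_j)$ would be negligible. So the $\alpha_i$ have distinct images in $B_T(X)$, and the theorem is proved.
\end{proof}

\section{Proofs of the main results}\label{sec:Proofs}

\subsection{The finiteness criterion}
\begin{proof}[Proof of Theorem~\ref{thm:Main-1}]
For $\ell\ne p$, the group $\Br(X)\{\ell\}$ is cofinitely generated. So (1) and (3) only concern powers of $p$. We write $B=B(X)\{p\}$, $B_T=B_T(X)\{p\}$ and $B_{T,1}=B_{T,1}(X)\{p\}$. Let $\Theta$ be the image of $\Br(X)\{p\}$ in $\Br(\ov X)$.

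The group $B_{T,1}$ has finite exponent, and $B_T/B_{T,1}$ is a quotient of $\Theta$. By Theorem~\ref{thm:IR} and Lemma~\ref{lem:group}(2), both $\Theta$ and $B_T$ are almost cofinite. By Proposition~\ref{prop:exact}, the kernel of $B\to B_T$ is a quotient of $H^1(k,A)$, and hence is divisible-by-finite. It follows that $B$ is almost divisible, and that $B/p$ is finite if and only if $B_T/p$ is finite. By Lemma~\ref{lem:group}(4), each of (1) and (2) is therefore equivalent to the following condition.
\begin{enumerate}
\item[(5)] $B_T[p^m]$ is finite for every $m$.
\end{enumerate}

Condition (3) says that each $\Br(X)[p^m]$ has finite image in $B_T$. Thus (5) implies (3). By Corollary~\ref{cor:algebraic} and Theorem~\ref{thm:trans}(2), we also see that (3) implies (4).

Finally, assume (4). Then $B_{T,1}$ is finite by Theorem~\ref{thm:algebraic}. Choose $e$ such that $p^e\Theta$ is divisible and cofinitely generated, so that $\Theta=p^e\Theta+\Theta[p^e]$. Since $\Br_1(X)\{p\}$ is almost divisible, Lemma~\ref{lem:group}(3) shows that $\Theta[p^e]$ lies in the image of $\Br(X)[p^m]$ for some $m$. By Theorem~\ref{thm:trans}(1), the image of $\Theta[p^e]$ in $B_T/B_{T,1}$ is finite. Hence $B_T/B_{T,1}$ is cofinitely generated, and so is $B_T$. This gives (5) and completes the proof.
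\end{proof}

\subsection{Application to surfaces}
Suppose that $X$ is a surface. Let $\lambda$ run through the slopes of $H^2_{\rm crys}(\ov X)$, counted with multiplicity. By Illusie--Raynaud \cite[IV.3]{IR} and Crew's formula \cite{Crew}, the group $\Br(\ov X)[p]$ is infinite if and only if
\begin{equation}\label{eqn:Crew}
\chi(X,\sO_X)-1+\dim(A)>\sum_{\lambda<1}(1-\lambda).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:Main-geom}]
Being of multiplicative type is a geometric property. If $\Br(\ov X)[p]$ is finite, then every $\bH_{p^m}$ is finite by \eqref{eqn:Kummer}. If it is infinite, then $\bH_p$ is an affine group of positive dimension which is killed by $p$. It then contains $\G_a$ over $\ov k$, and hence over a finite extension of $k$. The first assertion now follows from Theorem~\ref{thm:Main-1}.

For an abelian or a $K3$ surface, the left side of \eqref{eqn:Crew} is $1$. The right side is $0$ in the supersingular case and $1$ otherwise. Moreover, $G_X=0$. For an Enriques surface, both sides are $0$ and $G_X=\bP^\tau$ has order two. This proves the remaining assertions.
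\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main-2}]
If $T(X)/p$ is finite, then so is every $T(X)/p^m$, and condition (3) of Theorem~\ref{thm:Main-1} holds. This proves (1).

Now let $X=Y_k$, where $Y$ is a smooth projective geometrically connected surface over $\F_p$ which satisfies \eqref{eqn:Crew}. Then $X$ has good reduction, and $\bH_p$ is the base change of a group of positive dimension over $\F_p$. Since $\F_p$ is perfect, the reduced identity component of the latter group is a split unipotent group. It follows that $\bH_p$ contains $\G_a$ over $k$. By (1) and Theorem~\ref{thm:Main-1}, both $T(X)/p$ and $B(X)/p$ are infinite. Taking $Y$ to be the square of a supersingular elliptic curve over $\F_p$, we get (2).

For (3), we take $Y$ to be the Fermat surface of degree $p^2+1$. It is geometrically unirational by Shioda \cite{Shioda}. Hence $A=0$ and all the slopes $\lambda$ are equal to $1$. Since the degree is at least five, we have $\chi(Y,\sO_Y)>1$. Thus \eqref{eqn:Crew} holds, and $A_0(X)/p=T(X)/p$ is infinite.

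On the other hand, over a finite extension $L$ of $k$, there is a generically finite surjective morphism $X'\to X_L$ from a smooth projective $L$-rational surface. We have $A_0(X')=0$. By pull-back and push-forward, $A_0(X)$ has finite exponent. A group of finite exponent which is infinite modulo $p$ has infinitely many elements of order $p$. This proves (3) and completes the proof.
\end{proof}

\end{document}
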